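\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,latexsym,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newenvironment{proof}[1][Proof:]
 {\noindent {\bf #1} }{\hspace*{0pt}\hfill$\Box$ \bigskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\FOL}{\mathrm{FOL}}
\newcommand{\MSOL}{\mathrm{MSOL}}
\newcommand{\CMSOL}{\mathrm{CMSOL}}
\newcommand{\GSOL}{\mathrm{GSOL}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Catalan Numbers and the Limits of the Specker-Blatter Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Specker-Blatter Theorem, the number of models on $[n]$ of a monadic second order sentence
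about binary relations is ultimately periodic modulo every positive integer.
Fischer and Makowsky (2022) proved that the theorem survives the addition of hard-wired constants,
and that it fails for a first order sentence about one ternary relation.
We give short proofs of both results.
\begin{enumerate}[(i)]
\item All hard-wired constants are removed by one induction on formulas, for all arities at once.
\item We give three universal axioms for one ternary relation whose number of models on $p^k$ points
is congruent, modulo the prime $p$, to the $(k+1)$-st Catalan number.
\end{enumerate}
The counterexample in (ii) is new and does not depend on (i). It also proves more:
one sentence fails to be ultimately periodic modulo every $m\geq2$, and its class of models
is closed under substructures. This answers a question of Fischer and Makowsky.
\end{abstract}

\part{\Large The Specker-Blatter Theorem}

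\section{Introduction}

An integer sequence is {\em MC-finite} if, modulo each positive integer $m$, it eventually obeys
a linear recurrence with constant coefficients. Since there are only finitely many residues,
this is the same as being ultimately periodic modulo each $m$.
The Bell numbers, which count the partitions of $[n]=\{1,\ldots,n\}$, are MC-finite.
The Catalan numbers $\Cat(n)$, which count the non-decreasing maps $g:[n]\to[n]$
with $g(i)\geq i$ for all $i$, are not.

The second definition uses the order of $[n]$, which the sentences in the Specker-Blatter Theorem
cannot see. Our main observation is that counting modulo a prime $p$ supplies an order for free.
On $p^k$ points only the structures invariant under the cyclic group $\Z_{p^k}$ need to be counted,
and the subgroups of this group form a chain. One ternary relation can describe a monotone map on that chain.

\section{Logical background}

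We write $\FOL$, $\MSOL$ and $\SOL$ for first order, monadic second order and full second order logic.
The logic $\CMSOL$ extends $\MSOL$ by the quantifiers $\C_{m,b}x\,\theta$, which say that the number
of $x$ satisfying $\theta$ is $b$ modulo $m$. Guarded second order logic $\GSOL$ allows quantifiers
$\exists X\subseteq R$ over subsets of a relation $R$.
Vocabularies are finite. We allow the empty universe, and also nullary relations, which are truth values.

For a class $\cC$ of relational structures, $Sp_\cC(n)$ is the number of its members with universe $[n]$.
If the vocabulary also has {\em hard-wired constants} $a_1,\ldots,a_\ell$, then $Sp_\cC(n)$ counts
the members with universe $[n+\ell]$ in which each $a_i$ denotes $n+i$.
We write $Sp_\phi(n)$ when $\cC$ is defined by the sentence $\phi$.

\section{The original theorem and earlier limitations}

The following is due to C.~Blatter and E.~Specker \cite{BS} for $\MSOL$,
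and to E.~Fischer and J.\,A.~Makowsky \cite{FM03} for $\CMSOL$.
We use it only for Corollary \ref{cor:sb}.

\begin{theorem}[Specker-Blatter Theorem]\label{th:sb}
If $\phi$ is a $\CMSOL$-sentence whose vocabulary consists of binary relation symbols,
then $Sp_\phi(n)$ is MC-finite.
\end{theorem}

Fischer \cite{F} found a first order counterexample of arity four, and Specker \cite{S} simplified it.
Arity three was settled by Fischer and Makowsky in \cite{FM}, the work closest to ours;
see \cite{FFM} for a later discussion.
For each prime $p$ they encode iterated $p$-matchings by a ternary relation, using a hard-wired constant
to make the encoding unique. Their elimination theorem then trades the constant for seven more relations,
which are in turn removed in several steps.

\section{Main results}

We prove the two main theorems of \cite{FM}. The first statement combines Theorem 6.1 of that paper
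with its variants, Theorems 8.1, 9.1 and 10.1. All references to \cite{FM} are to the arXiv version of 2022.

\begin{theorem}[Eliminating hard-wired constants]\label{th:const}
Let $\tau$ consist of hard-wired constants and relation symbols of maximum arity $\rho$,
and let $\cC$ be a class of $\tau$-structures.
\begin{enumerate}[(i)]
\item There is a class $\cC^*$ with $Sp_\cC(n)=Sp_{\cC^*}(n)$ for all $n$, whose vocabulary consists of
the relation symbols of $\tau$ and new relation symbols of arity less than $\rho$.
\item If $\rho\leq2$, there are classes $\cC_1,\ldots,\cC_r$ with $Sp_\cC(n)=\sum_{i=1}^r Sp_{\cC_i}(n)$
for all $n$, whose vocabulary consists of the binary symbols of $\tau$ and unary symbols.
Alternatively, it can be taken to consist of binary symbols only.
\item If $\cC$ is definable in $\FOL$, $\MSOL$ or $\CMSOL$, then $\cC^*$ and the $\cC_i$ are definable
in the same logic. For $\cC^*$ this also holds for $\GSOL$ and $\SOL$.
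\end{enumerate}
The new vocabularies and the number $r$ depend only on $\tau$.
\end{theorem}

Sums of MC-finite sequences are MC-finite, so Theorem \ref{th:sb} gives:

\begin{corollary}\label{cor:sb}
If $\cC$ is definable in $\CMSOL$ with hard-wired constants and unary and binary relation symbols,
then $Sp_\cC(n)$ is MC-finite.
\end{corollary}

The second statement strengthens Theorem 6.3 of \cite{FM} and its versions for odd primes,
in which the sentence depends on the prime.

\begin{theorem}[A ternary counterexample for all moduli]\label{th:ternary}
There is a universal $\FOL$-sentence $\phi$ without equality, whose only non-logical symbol is one
ternary relation symbol, such that $Sp_\phi(n)$ is not ultimately periodic modulo any $m\geq2$.
In particular, $Sp_\phi(n)$ is not MC-finite.
\end{theorem}

Theorem \ref{th:const} is proved in Part \ref{part:const}. The bijection used there is that of \cite{FM},
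and the splitting of quantifiers is in the tradition of Feferman and Vaught \cite{FV}.
What we save is bookkeeping: substituting the constants into the formula makes it unnecessary
to remove them one at a time, or to record which variables stand for them.

Theorem \ref{th:ternary} is proved in Part \ref{part:ternary}, which can be read on its own.
The sentence and its count are new, but the tools are familiar.
Counting orbits already underlies \cite{BS}, and is a standard way of proving congruences, see \cite{DS}.
The nested partitions of $p^k$ points from \cite{F,S,FM} reappear as cosets, although we never
have to axiomatize them. The Catalan numbers are the known counterexample for ordered structures,
see \cite{K}, and their behavior modulo primes is classical \cite{AK}.

\part{\Large Hard-wired constants}\label{part:const}

\section{Removing all constants at once}

\begin{proof}[Proof of Theorem \ref{th:const}:]
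Let $K$ be the set of constants. We identify them with the elements they denote,
so the universe is the disjoint union $[n]\cup K$.
For a relation $R$ of arity $s$ and a {\em pattern} $w\in(K\cup\{\star\})^s$, let $R_w$ be the relation
on $[n]$ that holds of $\bar x$ when filling the stars of $w$ with $\bar x$, in order, gives a tuple of $R$.
We reuse the symbol $R$ for $R_{\star\cdots\star}$; every other $R_w$ has smaller arity.
Each tuple over $[n]\cup K$ has exactly one pattern, so choosing $R$ is the same as choosing all the $R_w$
independently. This gives a bijection $\fM\mapsto\fM^*$ from the $\tau$-structures on $[n]\cup K$
to the structures on $[n]$ with the relations $R_w$. Taking the image of $\cC$ as $\cC^*$ proves (i).

For definability we translate each formula $\theta$ into a constant-free formula $\theta^*$,
treating relation variables like relation symbols and $\forall$ as $\neg\exists\neg$.
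An atom $R(\bar t)$ becomes $R_w(\bar x)$, where $w$ is $\bar t$ with its variables replaced by stars,
and $\bar x$ lists these variables in order, with repetitions.
An equation between variables is kept. An equation containing a constant becomes $\top$ if its two sides
are the same symbol, and $\bot$ otherwise. The translation commutes with Boolean connectives, and
\begin{align*}
(\exists x\,\theta)^* &= (\exists x\,\theta^*)\vee\bigvee_{a\in K}\theta[a/x]^*,\\
(\C_{m,b}x\,\theta)^* &= \bigvee_{J\subseteq K}\Big((\C_{m,b-|J|}x\,\theta^*)\wedge
   \bigwedge_{a\in J}\theta[a/x]^*\wedge\bigwedge_{a\in K\setminus J}\neg\,\theta[a/x]^*\Big),\\
(\exists X\,\theta)^* &= \exists (X_w)_w\;\theta^*.
\end{align*}
Here $\theta[a/x]$ is $\theta$ with $a$ substituted for the free occurrences of $x$,
and the last line has one quantifier for each pattern $w$. A guard $X\subseteq R$ becomes the guards
$X_w\subseteq R_w$. The recursion is on the number of connectives and quantifiers, which substitution preserves.

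By induction on the same number, $\fM\models\theta$ iff $\fM^*\models\theta^*$, whenever the free individual
variables take values in $[n]$ and each free relation variable $X$ is split into the $X_w$.
Indeed, this is immediate for atoms and connectives, the first two displayed lines separate the witnesses
in $[n]$ from those in $K$, and the third is the bijection above.
A quantifier over a nullary variable is just a disjunction over $\top$ and $\bot$, so a set quantifier
$\exists X$ leaves only the set quantifier $\exists X_\star$.
Hence the translation stays within each of the five logics.

For (ii), split $\cC^*$ according to the truth values of its nullary symbols, and drop these symbols.
In a defining sentence, replace them by $\top$ or $\bot$ accordingly.
To get binary symbols only, replace each unary symbol $U$ by a binary symbol $U'$ subject to
$\forall_{x,y}(U'(x,y)\to x=y)$, and read $U(x)$ as $U'(x,x)$.
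Both steps preserve the total count, and definability in $\FOL$, $\MSOL$ and $\CMSOL$.
\end{proof}

\part{\Large One ternary relation}\label{part:ternary}

\section{A universal sentence $\phi$ for which $Sp_\phi(n)$ is not MC-finite}

\subsection{The construction}

A ternary relation $R$ assigns to each ordered pair $(x,y)$ the set $S(x,y)=\{z:R(x,y,z)\}$.
We impose three conditions, for all elements $x,y,z,u,v$, distinct or not.
\begin{enumerate}[(1)]
\item $S(x,y)$ contains $x$ and $y$.
\item If $S(x,y)$ and $S(u,v)$ intersect, then one of them contains the other.
\item $S(x,z)\subseteq S(x,y)\cup S(y,z)$.
\end{enumerate}
Formally, $\phi$ is the universal closure of the conjunction of
\begin{gather*}
R(x,y,x)\wedge R(x,y,y),\\
\big(R(x,y,z)\wedge R(u,v,z)\big)\to\big((R(x,y,s)\to R(u,v,s))\vee(R(u,v,t)\to R(x,y,t))\big),\\
R(x,z,u)\to\big(R(x,y,u)\vee R(y,z,u)\big).
\end{gather*}

\subsection{Counting the models modulo a prime}

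\begin{lemma}\label{lm:count}
For every prime $p$ and every $k\geq0$ we have $Sp_\phi(p^k)\equiv\Cat(k+1)\pmod p$.
\end{lemma}

\begin{proof}
Take the group $G=\Z_{p^k}$ as the universe. It acts on the set of models by translation,
and the size of every orbit is a power of $p$. So, modulo $p$, it suffices to count the
translation-invariant models. The invariant relations are those of the form
$$S(x,y)=x+S_{y-x},\qquad\text{where } S_d=S(0,d).$$
The subgroups of $G$ form a chain with $k+1$ members. Hence there are $\Cat(k+1)$ order-preserving maps $g$
from this chain to itself with $H\subseteq g(H)$ for all $H$. We claim that an invariant relation is a model
exactly when there is such a $g$ with
$$S_d=g(\gen d)\qquad\text{for all } d\in G,$$
where $\gen d$ is the subgroup generated by $d$. All subgroups of $G$ are cyclic, so different maps $g$
give different relations, and the claim proves the lemma.

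Suppose the relation is a model. By (1), $S_d$ contains $0$ and $d$.
For $t\in S_d$, the sets $S(0,d)=S_d$ and $S(t,t+d)=t+S_d$ both contain $t$ and have the same size,
so by (2) they are equal. Thus $S_d$ is closed under addition, and is a subgroup containing $\gen d$.
Applying (3) to $0,\,d,\,(j+1)d$ gives
$$S_{(j+1)d}\subseteq S_d\cup(d+S_{jd}).$$
As $d+S_d=S_d$, induction yields $S_{jd}\subseteq S_d$ for all $j\geq1$.
In other words, $\gen e\subseteq\gen d$ implies $S_e\subseteq S_d$.
So $g(\gen d)=S_d$ is well defined and has the required properties.

Conversely, let $g$ be given. Condition (1) holds because $0,d\in g(\gen d)$.
Condition (2) holds because cosets of nested subgroups are nested or disjoint.
For (3), let $H$ be the larger of $\gen{y-x}$ and $\gen{z-y}$. Both $z-x$ and $y-x$ lie in $H\subseteq g(H)$, so
$$S(x,z)\subseteq x+g(H)=y+g(H),$$
and this coset is $S(x,y)$ or $S(y,z)$.
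\end{proof}

\subsection{Ruling out periodicity}

We include a proof of the classical fact that we need.

\begin{lemma}\label{lm:cat}
The Catalan numbers are not ultimately periodic modulo any prime $p$.
\end{lemma}

\begin{proof}
Splitting a map counted by $\Cat(k)$, $k\geq1$, at its least fixed point $j$ gives the usual recurrence
$\Cat(k)=\sum_{j=1}^k\Cat(j-1)\Cat(k-j)$. Thus $F=\sum_{k\geq0}\Cat(k)t^k$ satisfies $tF^2=F-1$.
Ultimate periodicity would make $F$, reduced modulo $p$, a quotient $A/B$ of non-zero polynomials
over the field $\Z_p$. Then
$$tA^2=B(A-B).$$
The left side has odd degree $2\deg A+1$. The right side has degree at most $2\deg A$ if $\deg B\leq\deg A$,
and even degree $2\deg B$ otherwise. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ternary}:]
Suppose that $Sp_\phi(n)$ is ultimately periodic modulo some $m\geq2$, with period $q$,
and let $p$ be a prime dividing $m$. For large $k$, the residue of $Sp_\phi(p^k)$ modulo $p$ then depends
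only on $p^k \bmod q$, which is ultimately periodic in $k$.
By Lemma \ref{lm:count}, the Catalan numbers are ultimately periodic modulo $p$, contrary to Lemma \ref{lm:cat}.
\end{proof}

\part{\Large Epilogue}

\section{Conclusions and open problems}

The failure of the Specker-Blatter Theorem in arity three follows from three axioms and one count of
fixed points, with no constants or auxiliary relations to eliminate.
Our argument determines $Sp_\phi(n)$ modulo $p$ only when $n$ is a power of $p$, which is all the theorem needs.
The longer construction in \cite{FM} gives the residues modulo $p$ of its own counting function for every $n$.

Since $\phi$ is universal and has seven variables, its class of models is closed under substructures,
and is described by forbidden substructures with at most seven elements.
Problem 4(i) of \cite{FM} asks whether the counting function of a substructure closed class
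can fail to be MC-finite. By Theorem \ref{th:ternary} it can, even with finitely many forbidden substructures.
We do not address part (ii) of that problem, which concerns binary vocabularies.

Our relation treats its third argument differently from the other two. This suggests the following question.

\begin{problem}
Is there a class $\cC$ of $3$-uniform hypergraphs, defined by finitely many forbidden induced subhypergraphs,
for which $Sp_\cC(n)$ is not MC-finite?
\end{problem}

\end{document}
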